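\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal rates for Gibbs dynamics in infinite volume]{Optimal convergence rates for the Gibbs dynamics of one-dimensional nonlinear Schr\"odinger equations in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

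\begin{abstract}
We determine the optimal rate at which periodic solutions of the defocusing nonlinear Schr\"odinger equation with Gibbs data converge to their limit on the real line. If the data agree up to $L^{-\eta}$ on $[-L^\beta,L^\beta]$, then the solutions agree in $C^\alpha$ up to $L^{-(1-2\alpha)\min(\eta/3,\beta/2)+o(1)}$ on every fixed time interval, and this exponent cannot be increased. The result holds for all powers $3\le p<6.36\ldots$, so it also extends the range $3\le p\le5$ of Bringmann and Staffilani. The main ingredient is a subpolynomial bound for the linearized flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=|u|^{p-1}u,\qquad (t,x)\in\R\times\R,
\end{equation}
at thermal equilibrium. On the circle, the invariance of the Gibbs measure is due to Bourgain \cite{B94}. On the line, Gibbs samples are unbounded, and waves of high frequency carry information over long distances in a short time. Bourgain \cite{B00} constructed the dynamics for $p=3$ as a limit of periodic solutions.

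Bringmann and Staffilani \cite[Theorem 1.1]{BS25} extended this to $3\le p\le5$ and made the convergence quantitative. They showed that an error $L^{-\eta}$ in the data on $[-L^\eta,L^\eta]$ leads to an error of at most $L^{-\eta'}$ on $[-T,T]\times[-L^{\eta'},L^{\eta'}]$. The exponent $\eta'>0$ given by their proof decays exponentially in $T$. Our goal is to find the best value of $\eta'$, and to do so beyond the quintic power.

\subsection{Main results}
For $L\in2^{\mathbb N}$, let $\T_L=\R/2\pi L\Z$ and
\[
H(\phi)=\int_{\T_L}\Big(\tfrac12|\phi|^2+\tfrac12|\partial_x\phi|^2+\tfrac1{p+1}|\phi|^{p+1}\Big)dx .
\]
Let $\mu_L$ be the Gibbs measure $Z^{-1}e^{-H}d\phi$, defined as usual by its density with respect to the massive Gaussian free field. Let $\mu$ be its weak limit as $L\to\infty$. Throughout, $\phi_L$ has law $\mu_L$ and $u_L$ is the periodic solution of \eqref{NLS} with $u_L(0)=\phi_L$. We write
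\[
\|w\|_{\alpha,T,r}=\|w\|_{C^0_tC^\alpha_x([-T,T]\times[-r,r])},
\]
and we let $p_*=6.3606\ldots$ be the positive root of $3p^3+p^2-115p-81$.

\begin{theorem}[Dynamics]\label{thm:main}
Let $3\le p<p_*$, $\eta>0$ and $0<\beta\le1$. Let $\phi$ and $(\phi_L)$ be random continuous functions on one probability space such that
\begin{enumerate}
\item[(i)] $\phi$ has law $\mu$ and $\phi_L$ has law $\mu_L$;
\item[(ii)] the probabilities $\pi_L=\bP\big(\|\phi-\phi_L\|_{C^0([-L^\beta,L^\beta])}>L^{-\eta}\big)$ are summable.
\end{enumerate}
Then $u_L$ converges almost surely, locally in $C^0_tC^\alpha_x$ for all $0\le\alpha<\frac12$, to a distributional solution $u$ of \eqref{NLS}. It satisfies $u(0)=\phi$, and $u(t)$ has law $\mu$ for every $t$. Moreover, for all $T,D\ge1$ and
\[
\eta'<\eta_*:=(1-2\alpha)\min\Big(\frac\eta3,\frac\beta2\Big),
\]
there is a constant $C$ such that, for all $L$,
\begin{equation}\label{rate}
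\bP\big(\|u-u_L\|_{\alpha,T,L^\beta/2}>L^{-\eta'}\big)\le CL^{-D}+\sum_{K\ge L}\pi_K .
\end{equation}
\end{theorem}

The hypothesis of \cite{BS25} is the case $\beta=\eta$ and $\pi_L\lesssim L^{-\eta}$. There we obtain every $\eta'<(1-2\alpha)\eta/3$, independently of $T$, on half of the interval where the data are close. The next theorem shows that the exponent is sharp.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $3\le p<p_*$ and $0\le\alpha<\frac12$.
\begin{enumerate}
\item[(a)] Let $\eta>0$, $0<\beta\le1$ and $\eta'>\eta_*$. There is a coupling as in Theorem \ref{thm:main}, with $\pi_L=O(L^{-D})$ for every $D$, such that
\[
\limsup_{L\to\infty}\bP\big(\|u-u_L\|_{\alpha,1,1}>L^{-\eta'}\big)>0 .
\]
\item[(b)] There is a coupling for which \eqref{rate} holds with $\beta=1$, with exponentially small $\pi_L$, and for every $\eta'<\frac12-\alpha$. Conversely, there is $c>0$ such that, for every coupling as in Theorem \ref{thm:main} and all large $L$,
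\[
\bP\big(\|u-u_L\|_{\alpha,1,1}\ge cL^{-(\frac12-\alpha)}\big)\ge c .
\]
\end{enumerate}
\end{theorem}

We deduce Theorem \ref{thm:main} from a stability estimate in which only one of the two solutions is random. Write $z=(t,x)$ and $d(z,z')=|t-t'|^{1/2}+|x-x'|$. Let $\cX^\nu_R$ be the set of distributional solutions $v$ of \eqref{NLS} on $\R^2$ such that
\[
|v(z)|+\sup_{0<d(z,z')\le1}\frac{|v(z)-v(z')|}{d(z,z')^{1/2-\nu}}\le(R+|z|)^\nu\qquad\text{for all }z .
\]

\begin{theorem}[Stability]\label{thm:stab}
Let $3\le p<p_*$, $0\le\alpha<\frac12$ and $\eps>0$. There is $\nu>0$ with the following property. Let $T,D\ge1$, let $R$ be sufficiently large, and let $L\ge R$. With probability at least $1-R^{-D}$, every $v\in\cX^\nu_R$ satisfies
\begin{equation}\label{stab}
\|u_L-v\|_{\alpha,T,R/2}\le R^\eps\Big(\|\phi_L-v(0)\|_{C^0([-R,R])}^{1/3}+R^{-1/2}\Big)^{1-2\alpha}.
\end{equation}
\end{theorem}

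As a consequence, for a small $\nu=\nu(p)$, the limit $u$ is almost surely the only solution in $\bigcup_R\cX_R^\nu$ with data $\phi$. In particular, it does not depend on the coupling.

We now explain the two exponents. The part of a Gibbs sample at frequency $N$ has size $N^{-1/2}$. Frequencies $N\gtrsim R$ reach the origin from outside $[-R,R]$, which produces the error $R^{-1/2}$. An error of size $\delta$ at frequency $N$ can focus to size $N\delta$, but it cannot exceed $N^{-1/2}$. The worst case is $N=\delta^{-2/3}$, which produces $\delta^{1/3}$.

The task is to show that the nonlinearity loses only a factor $R^{o(1)}$ against this linear picture. The Gronwall argument of \cite{B00,BS25} loses $\exp(CT(\log R)^{2(p-1)/(p+3)})$, which for $p=5$ is already a power of $R$. We proceed in three steps.
\begin{enumerate}
\item[(1)] Large values of $u_L$ disperse. On a given set, the time integral of $\|u_L\|_{L^\infty}^{p-1}$ has a better tail than its value at a fixed time (Proposition \ref{prop:avg}). The proof applies an interaction Morawetz identity to a regularization of $u_L$ whose frequency cutoff depends on $(t,x)$.
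\item[(2)] A perturbation can move from one large value to another. We bound its growth by an average over the paths of a jump process that is independent of $u_L$, and apply (1) to each path (Proposition \ref{prop:lin}).
\item[(3)] The error made by truncating the frequencies in \eqref{NLS} is mostly non-resonant (Lemma \ref{lem:comm}). This yields the sharp power of $R$ in the uniform norm.
\end{enumerate}

\subsection{Further comments}
First, one would like Theorem \ref{thm:main} for all $p>1$, and we do not prove this. The bound $p<p_*$ comes from Proposition \ref{prop:avg}, and we have no reason to think it is necessary. In particular, we do not reach $p=7$. We also do not treat $p<3$ or the endpoint $\eta'=\eta_*$.

Second, several tools are taken from earlier work. Interaction Morawetz estimates were introduced in \cite{CKSTT04}. The one-dimensional identity is from \cite{CGT09,PV09}, and localized weights appear in \cite{D15}. Almost conservation of a truncated energy is the idea of the $I$-method \cite{CKSTT02}, and the quadratic commutator estimate goes back to \cite{CET94}. Lemma \ref{lem:smooth} is a form of local smoothing \cite{KPV91}. Lemma \ref{lem:conc} follows the method of \cite{M91,BL00}, and Lemma \ref{lem:coupling} follows \cite[Section 2]{FKV24}. The example for Theorem \ref{thm:sharp}(a) uses the focusing mechanism behind dispersive blow-up \cite{BoS10}.

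Third, invariant measures on the line are known for KdV and mKdV by integrable methods \cite{KMV20,FKV24}. Weak solutions for more general equations are constructed in \cite{CdS15}. A large torus limit for the dispersive Anderson model is studied in \cite{LT25}.

\section{Preliminaries}

\subsection{Harmonic analysis}
We write $F(z)=|z|^{p-1}z$. Let $\varrho$ be smooth and even, equal to $1$ on $[-1,1]$, and supported in $[-\frac98,\frac98]$. For dyadic $N$, let $P_{\le N}$ have symbol $\varrho(\xi/N)$. Put $P_1=P_{\le1}$ and $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$. Space-time frequencies $(\omega,\xi)$ refer to the waves $e^{i(\xi x-\omega t)}$.

We also need a compactly supported mollifier. Put $b_N=N\mathbf 1_{[-1/(2N),1/(2N)]}$ and $\varphi=b_1*b_2*b_4*\cdots$. This is a smooth probability density supported in $[-1,1]$. Its dilates $\varphi_r(x)=r\varphi(rx)$ satisfy
\begin{equation}\label{refine}
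\varphi_N=b_N*\varphi_{2N}.
\end{equation}

\begin{lemma}[Local smoothing]\label{lem:smooth}
Let $\lambda,m\ge1$ and $N=\lambda m$. Let $G$ be bounded and compactly supported in $x$, and let $W$ be the Duhamel solution of $(i\partial_t+\Delta+i\lambda)W=G$ with $W(0)=0$. With $\Gamma(y)=\int_0^t|G(s,y)|^2ds$, we have
\begin{align}
\int_0^t|W(s,x)|^2ds&\lesssim\int\frac{\Gamma(y)}{1+|x-y|}\,dy,\label{sm1}\\
\int_0^t|(W-\varphi_N*W)(s,x)|^2ds&\lesssim\lambda^{-2}\int\frac{\Gamma(y)}{m+|x-y|}\,dy.\label{sm2}
\end{align}
Furthermore,
\begin{equation}\label{sm3}
\int_0^T|e^{it\Delta}f(x)|^2dt\lesssim_T\int\frac{|f(y)|^2}{1+|x-y|}\,dy .
\end{equation}
\end{lemma}

\begin{proof}
Set $G=0$ outside $[0,t]$ and take the Fourier transform in time. Then $\widehat W(\omega)=K*\widehat G(\omega)$, where
\[
K(x)=\frac{e^{i\varkappa|x|}}{2i\varkappa},\qquad\varkappa^2=\omega+i\lambda,\quad\Im\varkappa>0 .
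\]
Since $\lambda\le2|\varkappa|\Im\varkappa$, we have $\|K\|_{L^1}\le2/\lambda$ and $|K(x)|\le\min(1,(\lambda|x|)^{-1})$. Since $|K'|\le\frac12$, we also have $|K-\varphi_N*K|\lesssim(N+\lambda|x|)^{-1}$. Now \eqref{sm1} and \eqref{sm2} follow from Plancherel's theorem and the inequality $|k*g|^2\le\|k\|_{L^1}\,|k|*|g|^2$.

For \eqref{sm3}, let $x=0$. The part of $f$ on $[-1,1]$ is handled by the $L^4_tL^\infty_x$ Strichartz estimate. For the part on $y>1$, the substitution $s=1/t$ bounds the left side by a constant times
\[
T\int_\R\Big|\int_1^\infty e^{isy^2/4}f(y)\,dy\Big|^2ds\sim T\int_1^\infty\frac{|f(y)|^2}y\,dy .
\]
The part on $y<-1$ is treated in the same way.
\end{proof}

\subsection{Probability theory}
We use three known facts, all uniformly in large $L$. First, the law of $u_L$ is invariant under translations in space and time \cite{B94}. Second, by \cite[Proposition 4.2]{BS25}, if $a,b\ge0$ satisfy $2a+b<\frac12$ and $Q$ is a square of bounded size, then
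\begin{equation}\label{holder}
\bP\big(\|u_L\|_{C^a_tC^b_x(Q)}>C\lambda^2\big)\le Ce^{-c\lambda}\qquad(\lambda\ge1).
\end{equation}
A union bound gives, for all $\nu>0$ and $D\ge1$,
\begin{equation}\label{inX}
\bP(u_L\notin\cX^\nu_R)\lesssim_{\nu,D}R^{-D}.
\end{equation}
Third, by the Brascamp--Lieb inequality \cite[Theorem 5.1]{BL76}, the absolute moments of order $q\ge1$ of a real linear functional under $\mu_L$ are bounded by those under the free field. In particular, for $q<\infty$,
\begin{equation}\label{BL}
\|\phi_L(x)\|_{L^q(\bP)}\lesssim_q1,\qquad\|\phi_L(x)-\phi_L(y)\|_{L^q(\bP)}\lesssim_q|x-y|^{1/2}.
\end{equation}

\section{The Gibbs measure}

\subsection{Decomposition of the samples}
We first show that a large deviation can be isolated in a function of finite energy.

\begin{lemma}\label{lem:conc}
Let $\mathcal A\subset C(\T_L)$ be closed, with $\mu_L(\mathcal A)\ge\frac12$. For $E>0$,
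\[
\mu_L\big(\{g+h:g\in\mathcal A,\ H(h/2)\le E\}\big)\ge1-2e^{-2E}.
\]
\end{lemma}

\begin{proof}
Clarkson's inequality gives $H(\frac{f+g}2)+H(\frac{f-g}2)\le\frac12H(f)+\frac12H(g)$. Let $\mu_L^n$ be the probability measure with density proportional to $e^{-H}$ on trigonometric polynomials of degree at most $n$. The Pr\'ekopa--Leindler inequality yields
\[
\mu_L^n(\mathcal A')\,\mu_L^n(\mathcal B')\le\exp\Big(-2\inf_{g\in\mathcal A',\,f\in\mathcal B'}H\big(\tfrac{f-g}2\big)\Big).
\]
The measures $\mu^n_L$ converge weakly to $\mu_L$ on $C(\T_L)$, and $H$ is lower semicontinuous there. Applying the inequality to shrinking open neighborhoods, we obtain it for $\mu_L$ and compact sets. By inner regularity it holds for Borel sets. Take $\mathcal A'=\mathcal A$, and let $\mathcal B'$ be the complement of the set in the statement.
\end{proof}

\begin{corollary}\label{cor:dec}
Let $0<\eps<\frac1{10}$ and $C_0\ge1$, and let $E$ be sufficiently large. Let $S\subset\T_L$ be a union of at most $E^{C_0}$ unit intervals. With probability at least $1-e^{-E}$, for every $|t|\le E$ we can write
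\begin{equation}\label{dec}
u_L(t)=g+h,\qquad\|g\|_{C^{1/2-\eps}(S)}\le E^\eps,\qquad H(h)\lesssim E .
\end{equation}
On this event,
\begin{equation}\label{sup}
\|u_L(t)\|_{L^\infty(S)}\lesssim E^\eps+E^{2/(p+3)}.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{holder}, the set $\mathcal A=\{\|g\|_{C^{1/2-\eps}(S)}\le E^\eps/2\}$ has measure at least $\frac12$. Apply Lemma \ref{lem:conc} at the times of a grid with spacing $E^{-20/\eps}$. By \eqref{holder} with $(a,b,\lambda)=(\frac\eps4,\frac12-\eps,E^2)$, the change of $u_L$ between grid times can be absorbed into $g$. Finally, \eqref{sup} follows from $\|h\|_{L^\infty}^{(p+3)/2}\lesssim1+H(h)$.
\end{proof}

\subsection{Couplings}
The next two lemmas are needed only for Theorem \ref{thm:sharp}.

\begin{lemma}\label{lem:coupling}
There is a coupling of $\mu$ and all the $\mu_L$ such that $\phi_L=\phi$ on $[-L,L]$ outside an event of probability $O(e^{-cL})$.
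\end{lemma}

\begin{proof}
Let $\mathsf H=-\frac12\Delta_z+\frac12|z|^2+\frac1{p+1}|z|^{p+1}-E_0$ on $L^2(\mathbb C)$, where $E_0$ makes the lowest eigenvalue zero. Let $\Omega>0$ be the normalized ground state. By the Feynman--Kac formula, the restrictions to $[-L,L]$ of $\mu_L$ and of the stationary ground state process are mixtures of the same bridge measures. Their endpoint densities are
\[
\frac{e^{-2L\mathsf H}(z,z')\,e^{-(2\pi-2)L\mathsf H}(z',z)}{\operatorname{Tr}e^{-2\pi L\mathsf H}}\qquad\text{and}\qquad e^{-2L\mathsf H}(z,z')\,\Omega(z)\Omega(z').
\]
The semigroup is trace class and has a spectral gap. By Cauchy--Schwarz, these densities therefore differ by $O(e^{-cL})$ in $L^1$. In particular, the ground state process has law $\mu$. Choose a maximal coupling of the restrictions for each $L$, and take the $\phi_L$ conditionally independent given $\phi$.
\end{proof}

\begin{lemma}[Resampling]\label{lem:resample}
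Let $\psi$ be a trigonometric polynomial with $\|\psi\|_{H^1(\T_L)}=1$, and let $s=\Re\langle\phi_L,\psi\rangle_{H^1}$. Let $s'$ be a conditionally independent copy of $s$ given $\phi_L-s\psi$. Then $\phi_L+(s'-s)\psi$ has law $\mu_L$. Uniformly in $L$ and $\psi$, the variables $s,s'$ are sub-Gaussian, $\E s^2\ge c$, and $\bP(|s-s'|\ge c)\ge c$.
\end{lemma}

\begin{proof}
The first claim is immediate, and the sub-Gaussian bound is the Brascamp--Lieb inequality. The conditional density of $s$ is $e^{-\mathcal U(s)}$, where $\mathcal U''\le1+p\int|\phi_L|^{p-1}|\psi|^2$. Thus $\E\,\mathcal U''\lesssim1$ by \eqref{BL}. Let $\bar s$ be the conditional mean of $s$. Integration by parts gives
\[
1=\big(\E[(s-\bar s)\,\mathcal U']\big)^2\le\E(s-\bar s)^2\;\E\,\mathcal U'' .
\]
Hence $\E s^2\gtrsim1$ and $\E(s-s')^2\gtrsim1$. The Paley--Zygmund inequality finishes the proof.
\end{proof}

\section{Time-averaged estimates for the periodic solutions}

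\begin{proposition}\label{prop:avg}
Let $3\le p<p_*$. There is $\kappa>0$ with the following property. Let $C_0\ge1$, let $E$ be sufficiently large, and let $L\ge E$. If $S$ is a union of at most $E^{C_0}$ unit intervals, then
\[
\bP\Big(\int_0^1\|u_L(t)\|_{L^\infty(S)}^{p-1}\,dt>E^{1-\kappa}\Big)\le e^{-E}.
\]
\end{proposition}

For $p<5$ this follows from \eqref{sup}, so we assume $5\le p<p_*$. We work on $\T_L$ and fix a small $\eps>0$. We restrict to the event of Corollary \ref{cor:dec} for the $E$-neighborhood of $S$, and the rest of the argument is deterministic. In this section $u=u_L$, and $X\lessapprox Y$ means $X\lesssim E^{C\eps}Y$ with $C=C(p)$.

For dyadic $N\ge1$, define
\[
\gamma=\frac{9-p}{4p},\qquad\ell_N=N^\gamma,\qquad\tau_N=\frac{\ell_N}N,\qquad A_N=N^{\frac3{2p}},
\]
and let $\cQ_N=[-\tau_N,\tau_N]\times[-\ell_N,\ell_N]$. These parameters satisfy $\gamma\le1/p$ and
\begin{equation}\label{param}
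A_N^{\frac{p+3}2}=\ell_NN,\qquad A_N^{\frac{5p-9}4}\ell_N^{\frac32}=N^{\frac32},\qquad\ell_N^{\frac12}\le A_N,\qquad N\le A_N^{p-1}\le N^2 .
\end{equation}
Choose a dyadic $N_*\sim E^{1/(1+\gamma)}$, and put
\[
\ell=\ell_{N_*}\sim E/N_*,\qquad B=N_*^{2/(p+1)}\ge\ell .
\]
All points used below lie within $O(1)$ in time and $O(\ell)$ in space of $[0,1]\times S$, so that \eqref{dec} applies to them.

\subsection{Hot and clean points}
Let $v_N=\varphi_N*u$ and $\cE_N=\varphi_N*F(u)-F(v_N)$, with the convention $v_{1/2}=\cE_{1/2}=0$. Then
\[
(i\partial_t+\Delta)v_N=F(v_N)+\cE_N .
\]
Fix a smooth $\chi\ge0$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Define the local energy
\[
\mathfrak e_N(t,x)=\int\chi\Big(\frac{y-x}{\ell_N}\Big)\Big(\tfrac12|\partial_yv_N|^2+\tfrac1{p+1}|v_N|^{p+1}\Big)(t,y)\,dy .
\]
By \eqref{dec}, for $N\le E$,
\begin{equation}\label{floor}
\mathfrak e_N(t,x)\lesssim E^{8\eps}\ell_NN+\int_{|y-x|\le3\ell_N}\big(|\partial_yh|^2+|h|^{p+1}\big)dy .
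\end{equation}
For $N\le N_*$, let $\mathcal H_N=\{\mathfrak e_N\ge E^{10\eps}\ell_NN\}$ be the set of \emph{$N$-hot} points. A point $z$ is \emph{$N$-clean} if $z+100\cQ_N$ does not meet $\mathcal H_K$ for any $N<K\le N_*$.

\begin{lemma}[Estimates near a clean point]\label{lem:clean}
Let $N\le N_*$, let $z$ be $N$-clean, and let $I\times J=z+10\cQ_N$. Write $\langle\cdot\rangle_4$ for the $L^4$ norm with respect to $dt/|I|$ on $I$. Let $M\in\{N/2,N,2N\}$, $|y|\le4/N$ and $2\le q\le2p$. Then, uniformly in $t\in I$ and with spatial norms taken on $J$,
\begin{gather}
\|\partial_xv_M\|_2^2+\|v_M\|_{p+1}^{p+1}\lessapprox\ell_NN,\qquad\|v_M\|_\infty\lessapprox A_N,\label{c1}\\
\|u(\cdot-y)-v_M\|_q\lessapprox\ell_N^{1/2}N^{-1/q},\qquad\|u-v_M\|_\infty\lessapprox E^{\gamma/2},\label{c2}\\
\|\cE_M\|_1\lessapprox A_N^{p-2}\ell_NN^{-1},\label{c3}\\
\big\langle\|\partial_xv_M\|_\infty\big\rangle_4\lessapprox A_N^{(p-1)/4}(\ell_NN)^{1/2}.\label{c4}
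\end{gather}
The product of the right sides of \eqref{c3} and \eqref{c4} equals $N$.
\end{lemma}

\begin{proof}
The last claim is part of \eqref{param}. We prove each estimate on a slightly larger interval than the next one.

We have $\mathfrak e_K\lessapprox\ell_KK$ on $z+100\cQ_N$ for all $N<K\le E$. For $K\le N_*$ this is cleanness, and for $K>N_*$ it follows from \eqref{floor}. By \eqref{refine} and Jensen's inequality, the first bound in \eqref{c1} follows. The second bound follows by differentiating $|v_M|^{(p+3)/2}$.

For $2\le q\le\infty$ and $|y|\lesssim1/K$, we have $\|f(\cdot-y)-f\|_q\lesssim K^{-1/2-1/q}\|f'\|_2$. By \eqref{refine}, this gives
\[
\|v_K-v_{K/2}\|_q\lessapprox\ell_K^{1/2}K^{-1/q}\qquad(N\le K\le E).
\]
The same bound holds for $v_N(\cdot-y)-v_N$ with $K=N$. If $q\le2p$, the right side is non-increasing in $K$, because $\gamma\le1/p$. For the last scale $K\sim E$, \eqref{dec} gives $\|u-v_K\|_q\lessapprox E^{-1/2}\ell_N^{1/q}+E^{-1/q}$. Summing over the $O(\log E)$ scales proves \eqref{c2}.

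Let $r_y=u(\cdot-y)-v_M$. Since $\int\varphi_M(y)r_y\,dy=0$, Taylor's formula yields
\[
|\cE_M|\lesssim\int\varphi_M(y)\big(|v_M|^{p-2}|r_y|^2+|r_y|^p\big)dy .
\]
Together with \eqref{c1}, \eqref{c2} and $\ell_N^{1/2}\le A_N$, this proves \eqref{c3}. In the same way, since $\int\varphi_M'=0$,
\[
\|\partial_x\varphi_M*F(u)\|_2\lessapprox N\sup_y\big(A_N^{p-1}\|r_y\|_2+\|r_y\|_{2p}^p\big)\lessapprox A_N^{p-1}(\ell_NN)^{1/2}.
\]
Let $f$ be $\partial_xv_M$ times a smooth cutoff adapted to $J$. By \eqref{refine}, $\partial_x^2v_M$ is $M$ times a difference of two translates of $\partial_xv_{2M}$. Hence
\[
\|f\|_2\lessapprox(\ell_NN)^{1/2},\qquad\|(i\partial_t+\Delta)f\|_2\lessapprox A_N^{p-1}(\ell_NN)^{1/2}.
\]
The $L^4_tL^\infty_x$ Strichartz estimate on subintervals of length about $A_N^{-(p-1)}\le\tau_N$ now gives \eqref{c4}.
\end{proof}

\begin{lemma}[Hot points are rare]\label{lem:count}
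The points that are both $N$-hot and $N$-clean can be covered by $\lessapprox E\ell_N^{-2}$ translates of $\cQ_N$.
\end{lemma}

\begin{proof}
Let $(t_0,x_0)$ be such a point, and put $G=-\Delta v_N+F(v_N)$. Since $\partial_tv_N=-i(G+\cE_N)$, integration by parts gives
\[
|\partial_t\mathfrak e_N(t,x_0)|\lesssim\ell_N^{-1}\|\partial_xv_N\|_2\|G\|_2+\|\cE_N\|_1\big(\|G\|_\infty+\|\partial_xv_N\|_\infty\big).
\]
Here $\|G\|_2\lessapprox N(\ell_NN)^{1/2}$ and $\|G\|_\infty\lessapprox N\|\partial_xv_{2N}\|_\infty+N^{3/2}$. Lemma \ref{lem:clean} therefore yields
\[
\big\langle\partial_t\mathfrak e_N(\cdot,x_0)\big\rangle_4\lessapprox N^2=\ell_NN/\tau_N .
\]
It follows that $\mathfrak e_N(t,x_0)\ge\frac12E^{10\eps}\ell_NN$ for $|t-t_0|\le cE^{-C\eps}\tau_N$. At these times, the integral in \eqref{floor} is at least $\ell_NN$.

Take a maximal $\cQ_N$-separated family of such points. The resulting rectangles have bounded overlap. Since $H(h)\lesssim E$, at most $CE/(\ell_NN)$ of them meet any given time. Integrating in time shows that there are $\lessapprox E/(\ell_NN\tau_N)=E\ell_N^{-2}$ points.
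\end{proof}

\subsection{An approximate solution of finite energy}
Set $\Omega_{2N_*}=\emptyset$ and $\theta_{2N_*}=0$. For $N\le N_*$, define downwards
\[
\Omega_N=(\mathcal H_N\cup\Omega_{2N})+300\cQ_N .
\]
By mollifying an indicator function, choose a smooth $0\le\theta_N\le1$ that is supported in $\Omega_N$ and equals $1$ on $(\mathcal H_N\cup\Omega_{2N})+200\cQ_N$. It satisfies $|\partial_t\theta_N|\lesssim\tau_N^{-1}$ and $|\partial_x^k\theta_N|\lesssim\ell_N^{-k}$. Every point outside $\supp\theta_{2N}$ is $N$-clean. We define
\[
U=\sum_{N\le N_*}\theta_Nd_N,\qquad d_N=v_N-v_{N/2},\qquad\cR=(i\partial_t+\Delta)U-F(U).
\]

Let $\mathcal L_N=\supp\theta_N\setminus\supp\theta_{2N}$. Near a point of $\mathcal L_N$ we have $U=\theta_Nv_N+(1-\theta_N)v_{N/2}$. Outside $\bigcup_N\mathcal L_N$ we have $U=\cR=0$, and all points there are $1$-clean. Thus Lemma \ref{lem:clean} gives
\begin{equation}\label{uU}
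|u-U|\lessapprox E^{\gamma/2}.
\end{equation}

Unwinding the recursion, we find
\[
\Omega_N\subset\bigcup_{K\ge N}\Big((\mathcal H_K\setminus\Omega_{2K})+C\big([-\tau_N,\tau_N]\times[-\ell_K,\ell_K]\big)\Big).
\]
By Lemma \ref{lem:count}, the $K$-th set is covered by $\lessapprox E\ell_K^{-2}\cdot\ell_K/\ell_N$ translates of $\cQ_N$. Hence $\mathcal L_N$ is covered by $\lessapprox E\ell_N^{-2}$ boxes $I\times J=z+\cQ_N$ that have $N$-clean centers and bounded overlap. Their total measure is $\lessapprox E/N$. By \eqref{c1}, the density $e=|U|^2+|\partial_xU|^2+|U|^{p+1}$ satisfies
\begin{equation}\label{energy}
\iint e\,dx\,dt\lessapprox E .
\end{equation}

On $\mathcal L_N$, we write $\cR=\cR_1+\cR_2$ with
\begin{align*}
\cR_1&=\theta_N\big(\cE_N+F(v_N)\big)+(1-\theta_N)\big(\cE_{N/2}+F(v_{N/2})\big)-F(U),\\
\cR_2&=(i\partial_t\theta_N+\partial_x^2\theta_N)d_N+2\partial_x\theta_N\,\partial_xd_N .
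\end{align*}
Taylor's formula gives $|\cR_1|\lessapprox|\cE_N|+|\cE_{N/2}|+A_N^{p-2}|d_N|^2$, so $\cR_1$ obeys \eqref{c3}. Moreover, $\|\cR_2\|_{L^2(J)}\lessapprox(N/\ell_N)^{1/2}$. Put $s=\frac{p+3}{2(p+1)}$. On each box, Lemma \ref{lem:clean} then yields
\begin{equation}\label{Rbound}
\Big\langle\int_J\mathbf 1_{\mathcal L_N}|\cR||\partial_xU|\,dx\Big\rangle_4\lessapprox N,\qquad\int_J\mathbf 1_{\mathcal L_N}|\cR||U|\,dx\lessapprox N^s .
\end{equation}
For the second bound we used $A_N^{p-1}\ell_N/N=N^{(p+3)/(4p)}$ and $\|U\|_{L^2}^2\lessapprox\ell_NN^{2/(p+1)}$.

\subsection{Proof of Proposition \ref{prop:avg}}
Let $\rho=|U|^2$, $j=\Im(\overline U\partial_xU)$ and
\[
\Pi=2|\partial_xU|^2-\tfrac12\partial_x^2\rho+\tfrac{p-1}{p+1}|U|^{p+1}.
\]
The local conservation laws are
\[
\partial_t\rho=-2\partial_xj+2\Im(\overline U\cR),\qquad\partial_tj=-\partial_x\big(\Pi+\Re(\overline U\cR)\big)+2\Re(\overline\cR\,\partial_xU).
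\]
Let $\Phi=\varphi_{1/\ell}$, and let $\mathsf s$ be the function supported in $[-\ell,\ell]$ with $\mathsf s'=\delta_0-\Phi$. Choose a smooth $0\le\psi\le1$ that equals $1$ on $[0,1]\times(S+[-1,1])$. We take it supported within distance $1$ in time and $3\ell$ in space of $[0,1]\times S$, with $|\partial_t\psi|\lesssim1$ and $|\partial_x^k\psi|\lesssim\ell^{-k}$. Put
\[
a=\mathsf s*\rho,\qquad\Psi=\psi_xa-\psi\,\Phi*\rho,
\]
so that $\partial_x(\psi a)=\psi\rho+\Psi$. We expand $\iint\partial_t(\psi aj)=0$ and use $\rho|\partial_xU|^2-j^2=\frac14\rho_x^2$. This gives
\begin{equation}\label{mor}
\iint\psi\Big(\rho_x^2+\tfrac{p-1}{p+1}|U|^{p+3}\Big)=\iint\Big(\tfrac14\psi_{xx}\rho^2-\psi_taj-2\psi j\,\Phi*j-\Psi\Pi\Big)-\mathcal I,
\end{equation}
where
\[
\mathcal I=\iint\Big(2\psi j\;\mathsf s*\Im(\overline U\cR)+(\psi\rho+\Psi)\Re(\overline U\cR)+2\psi a\Re(\overline\cR\,\partial_xU)\Big).
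\]

Let $\rho_\ell$ and $e_\ell$ denote the averages of $\rho$ and $e$ over $[x-\ell,x+\ell]$. By \eqref{dec}, $|U|$ is bounded by $E^\eps$ plus a constant times the Hardy--Littlewood maximal function of $h$. Therefore
\[
\rho_\ell\lessapprox(E/\ell)^{2/(p+1)}\sim B .
\]

We claim that the first integral on the right of \eqref{mor} is $\lessapprox B\iint e\lessapprox BE$. Indeed:
\begin{itemize}
\item We have $\rho^2+\rho^3+|\rho_x|\lesssim e$, since $p\ge5$.
\item Since $|a|\lesssim\ell\rho_\ell$, we have $\int|aj|\lesssim\ell\int(|\partial_xU|^2+\rho^3)$, and $\ell\le B$.
\item By Cauchy--Schwarz, $\int|j|\,\Phi*|j|\lesssim\int\rho_\ell|\partial_xU|^2$.
\item We have $|\Psi|+|\Psi_x-\psi_x\rho|\lesssim\rho_\ell$. The term $\Psi\partial_x^2\rho$ is handled by integrating by parts and using $\int\psi_x\rho\rho_x=-\frac12\int\psi_{xx}\rho^2$.
\end{itemize}

It remains to bound $\mathcal I$. By H\"older's inequality, $\rho_\ell\le e_\ell^{2/(p+1)}$, and the averages of $|j|$ and $|\rho_x|$ are $O(e_\ell^s)$. In particular, $\rho\lesssim\rho_\ell+\ell e_\ell^s$. Hence
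\[
|\mathcal I|\lesssim\ell\iint\Big(e_\ell^{\frac2{p+1}}|\partial_xU|+(1+e_\ell)^s|U|\Big)|\cR| .
\]
Consider a box $I\times J$ of the cover of $\mathcal L_N$, and let $\bar e$ be the mean of $e$ over $I\times(J+[-\ell,\ell])$. By \eqref{Rbound}, H\"older's inequality in time and Young's inequality, this box contributes
\[
\lessapprox\ell\tau_N\Big(N\bar e^{\frac2{p+1}}+N^s(1+\bar e)^s\Big)\lesssim\ell\tau_NN^{\frac2{p+1}}(N+\bar e)\le B\,\ell_N\tau_N(N+\bar e).
\]
In the last step we used that $N^{2/(p+1)}/\ell_N$ is increasing in $N$. The boxes have bounded overlap and total measure $\lessapprox E/N$. Summing with \eqref{energy}, and then over $N$, we obtain $|\mathcal I|\lessapprox BE$.

Thus the left side of \eqref{mor} is $\lessapprox BE$. On a unit interval, differentiating $\rho^{(p+7)/4}$ gives
\[
\|U\|_\infty^{(p+7)/2}\lesssim1+\int\big(|U|^{p+3}+\rho_x^2\big)dx .
\]
By H\"older's inequality in time and \eqref{uU},
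\[
\int_0^1\|u\|_{L^\infty(S)}^{p-1}dt\lessapprox(BE)^{\frac{2(p-1)}{p+7}}+E^{\frac{\gamma(p-1)}2},\qquad B\sim E^{\frac{8p}{3(p+1)(p+3)}}.
\]
The second exponent is at most $\frac25$. The first term is a power of $E$ with exponent less than $1$ exactly when $3p^3+p^2-115p-81<0$. Taking $\eps$ small completes the proof.\qed

\section{Difference estimates}

For a time $t_1>0$, we write
\[
\|f\|_{X(r)}=\sup_{|x|\le r}\|f(\cdot,x)\|_{L^2(0,t_1)}.
\]
In this section, constants may depend on $T$.

\subsection{The linearized flow}

\begin{proposition}\label{prop:lin}
Let $3\le p<p_*$, $\nu>0$ and $T,D\ge1$. Let $R$ be sufficiently large, let $L\ge R$, and put $V=p(2+|u_L|)^{p-1}$. With probability at least $1-R^{-D}$, the following holds for all $t_1\le T$. If $W$ is $C^1$ in $t$, smooth in $x$, supported in $|x|\le R$, and
\[
|(i\partial_t+\Delta)W|\le V|W|+|f|\qquad\text{on }[0,t_1]\times\R,
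\]
then $\|W\|_{X(R)}\le R^\nu\big(\|W(0)\|_{L^\infty}+\|f\|_{X(R)}\big)$.
\end{proposition}

\begin{proof}
Put $E=\log R$, $\lambda=E^{9/10}$, $m=E^{20}$ and $N=\lambda m$. We may set $V=f=0$ for $|x|>R$, and assume $\|W(0)\|_{L^\infty}+\|f\|_{X(R)}=1$.

\smallskip
\emph{Step 1: Size of the potential.} Outside an event of probability $O(R^{-D-1})$, we claim that for all $y$,
\begin{equation}\label{Vsize}
\sup_{0\le t\le T}V\le E^{6/5},\qquad\int_{|x-y|\le m}\sup_{0\le t\le T}V^2\,dx\lesssim E^{1/10}m .
\end{equation}
To see this, apply Corollary \ref{cor:dec}, with $E^{1.01}$ in place of $E$ and a small $\eps$, to $O(R)$ intervals of length $2m$. The first bound follows from \eqref{sup}. By \eqref{holder}, we may also assume that $u_L$ changes by at most $1$ over times $cE^{-15}$. At each of $O(E^{15})$ grid times, the set $\{|h|>1\}$ has measure $O(E^{1.01})$. In each interval we therefore have $\sup_tV^2\le E^{1/10}$ outside a set of measure $O(E^{17})$. This gives the second bound.

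\smallskip
\emph{Step 2: High frequencies.} Let $\widetilde W=e^{-\lambda t}(W-e^{it\Delta}W(0))$ and $G=(i\partial_t+\Delta+i\lambda)\widetilde W$. Then $G$ is supported in $|x|\le R$. By \eqref{sm3},
\[
|G|\le V|\widetilde W|+\tilde f,\qquad\|\tilde f\|_{X(R)}\lesssim E^2 .
\]
Split $\widetilde W=W_1+W_2$ with $W_1=\varphi_N*\widetilde W$. Let $\sigma(x)=N^{-1}e^{-|x|/N}$ and $k(x)=(m+|x|)^{-1}$. For $|y|\le R$, define
\[
Y=\sigma*|W_1|^2,\qquad Z=\int_0^t\sigma*|G|^2\,ds,\qquad\mathcal V=\int_0^t\sigma*\big((1+V^2)|W_2|^2\big)ds .
\]
Let $\mathsf K$ be the integral operator on $[-R,R]$ with kernel $(\sigma*k)(y-y')$. Its norm on $L^\infty$ is $O(E)$. The function $\sigma*k$ varies by at most a constant factor on intervals of length $N$. Hence, for every $g\ge0$ supported in $[-R-1,R+1]$,
\begin{equation}\label{Kdom}
\sigma*k*g\lesssim\mathsf K(\sigma*g)\qquad\text{on }[-R,R].
\end{equation}
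Both $\sigma$ and $k*g$ vary by at most a constant factor on intervals of length $m$. Thus \eqref{sm2}, \eqref{Vsize} and \eqref{Kdom} give
\begin{equation}\label{VZ}
\mathcal V\lesssim\lambda^{-2}E^{1/10}\,\mathsf KZ,\qquad Z\lesssim E^{12/5}\int_0^tY\,ds+\mathcal V+E^4 .
\end{equation}
The operator $\lambda^{-2}E^{1/10}\mathsf K$ has norm $O(E^{-7/10})$. Summing a Neumann series, we obtain
\begin{equation}\label{Vfin}
\lambda^{-1}\mathcal V\le E^4+\mathsf K'\int_0^tY\,ds,
\end{equation}
where $\mathsf K'$ is a deterministic positive operator of norm $O(E^{4/5})=o(\lambda)$.

\smallskip
\emph{Step 3: Low frequencies.} We have
\[
\partial_t|W_1|^2\le-2\partial_x\Im(\overline{W_1}\partial_xW_1)+2|W_1|\,\varphi_N*|G| .
\]
Moreover, $|\sigma'|\le\sigma/N$ and $\sigma*|\partial_xW_1|^2\lesssim N^2\sigma*|\widetilde W|^2$. Let $\widetilde V(t,x)=\sup_{|x'-x|\le1}V(t,x')$. By Young's inequality,
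\[
\partial_tY\lesssim\lambda Y+\sigma*(\widetilde V|W_1|^2)+\lambda^{-1}\partial_t\mathcal V+\sigma*\tilde f^2 .
\]
Put $V^*(t,y)=\sup_{|x-y|\le EN+1}V(t,x)$. If $EN\le|x-y|\le3R$, then
\[
\sigma(y-x)\le(NR)^{-1}\lesssim N^{-1}(\sigma*k)(y-x).
\]
By \eqref{Kdom}, it follows that $\sigma*(\widetilde V|W_1|^2)\le V^*Y+CE^{6/5}N^{-1}\mathsf KY$. Together with \eqref{Vfin}, this yields
\begin{equation}\label{Yineq}
Y(t)\le CE^4+\int_0^t\Big(C(\lambda+V^*)Y+\lambda\mathsf PY\Big)ds .
\end{equation}
Here $\mathsf P$ is a deterministic positive operator on $[-R,R]$ with $\mathsf P1\le1$. By increasing it, we may assume that it is a Markov operator.

\smallskip
\emph{Step 4: Averaging over paths.} Let $y=y_0,y_1,\ldots$ be the Markov chain with transition operator $\mathsf P$, and let $\mathbf E_y$ be its expectation. Put
\[
\Lambda_n=\int_0^T\max_{i\le n}V^*(t,y_i)\,dt .
\]
Iterating \eqref{Yineq} in the term $\lambda\mathsf PY$ gives
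\[
Y(t,y)\le CE^4e^{C\lambda T}\sum_{n\ge0}\frac{(\lambda T)^n}{n!}\,\mathbf E_ye^{C\Lambda_n}.
\]
By \eqref{Vsize}, we have $\Lambda_n\le E^2$. The terms with $n>E^3$ are therefore negligible, and $Y(t,y)\le R^{o(1)}(1+\mathcal Z(y))$, where
\[
\mathcal Z(y)=\sum_{n\le E^3}e^{-\lambda T}\frac{(\lambda T)^n}{n!}\,\mathbf E_y\,e^{C\min(\Lambda_n,E^2)}.
\]

Fix a path with $n\le E^3$. Then $\Lambda_n$ involves $u_L$ only on a deterministic union of at most $E^{30}$ unit intervals. By Proposition \ref{prop:avg} and stationarity,
\[
\bP\big(\Lambda_n>C(E')^{1-\kappa}\big)\lesssim e^{-E'}\qquad\text{for }E\le E'\le E^{2/(1-\kappa)}.
\]
Hence $\E\exp(qC\min(\Lambda_n,E^2))\lesssim e^E$ for $q=cE^\kappa$. Jensen's inequality gives $\E\,\mathcal Z(y)^q\lesssim e^E$.

By Markov's inequality and a union bound, outside an event of probability $O(R^{-D-1})$ we have
\[
\mathcal Z(y)\le e^{(D+4)E/q}=R^{o(1)}\qquad\text{for all integers }|y|\le R .
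\]
This event does not depend on $W$, $f$ or $t_1$. Since $Y$ varies by at most a constant factor on unit intervals, $Y\le R^{o(1)}$ on $[-R,R]$. Then \eqref{VZ} and \eqref{Vfin} give $Z\le R^{o(1)}$. The proposition follows from \eqref{sm1} and \eqref{sm3}.
\end{proof}

\subsection{The truncation error}
For $v\in\cX_R^\nu$ and a dyadic $M\le R$, let
\[
\cE(v)=P_{\le M}F(v)-F(P_{\le M}v).
\]
In the next lemma, $f=O(a)$ means that $|f(z)|\lesssim a(R+|z|)^{C\nu}$ on $\R^2$, with $C=C(p)$.

\begin{lemma}\label{lem:comm}
Let $p\ge3$ and let $\nu$ be small. Then $\cE(v)=O(M^{-1})$. Furthermore, if $16\le N\le cM$ for a small absolute constant $c$, then
\[
P_N\cE(v)=(i\partial_t+\Delta)\zeta+O(M^{-1}N^{-1/2}),
\]
where $\zeta=O(M^{-1}N^{-2})$ has spatial frequencies $|\xi|\le2N$.
\end{lemma}

\begin{proof}
Write $P=P_{\le M}$. Expand $F(v(t,x-y))$ around $Pv(t,x)$ and integrate against the kernel of $P$. The linear term vanishes. Since $p\ge3$, the second derivatives of $F$ are locally Lipschitz. Up to an error $O(M^{-3/2})$, we find that $\cE(v)$ is a sum of terms $G(Pv)\Theta$. Here $G$ is a multiple of a second derivative of $F$, and
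\[
\Theta=P(v_1v_2)-Pv_1\,Pv_2=O(M^{-1}),\qquad v_1,v_2\in\{v,\overline v\}.
\]
This proves the first claim.

Let $\mathsf S$ be the multiplier with symbol $\varrho(\omega/(100N^2))$. The symbol $\omega-\xi^2$ of $i\partial_t+\Delta$ is elliptic on the support of $(1-\mathsf S)P_N$. Therefore
\[
\zeta=(i\partial_t+\Delta)^{-1}(1-\mathsf S)P_N\cE(v)
\]
is $O(M^{-1}N^{-2})$. It remains to prove that $\mathsf SP_N(G(Pv)\Theta)=O(M^{-1}N^{-1/2})$.

By the H\"older regularity of $v$, we may replace $G(Pv)$ by its smooth truncation to $|\xi|\le N/8$ and $|\omega|\le2N^2$. The error is $O(M^{-1}N^{-1/2})$. After this replacement, we may discard any part of $\Theta$ whose Fourier support avoids
\[
\mathcal F=\{N/4\le|\xi|\le2N,\ |\omega|\le200N^2\}.
\]
In particular, we may replace $\Theta$ by $v_1v_2-Pv_1Pv_2$. Decompose both factors dyadically. The terms in which both frequencies are at most $M/2$ cancel, and the remaining terms with incomparable frequencies avoid $\mathcal F$. We are left with products $f_1f_2$ at frequencies comparable to some $K\gtrsim M$. Each factor, or its conjugate, is a dyadic piece $f$ of $v$ or $Pv$.

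For such $f$, both $f$ and $\tilde f=(i\partial_t+\Delta)f$ are $O(K^{-1/2+\nu})$. Let $\varsigma=KN/1000$, and obtain $f^\flat$ from $f$ by applying the symbol $\varrho((\omega-\xi^2)/\varsigma)$. Then $f-f^\flat$ is an average, against a Schwartz kernel at scale $|s|\sim1/\varsigma$, of
\[
f(t)-e^{is\Delta}f(t-s)=-i\int_0^se^{ir\Delta}\tilde f(t-r)\,dr .
\]
At frequencies $O(K)$, the kernel of $e^{ir\Delta}$ has $L^1$ norm $\lesssim1+K|r|^{1/2}$, and it decays rapidly for $|x|\gg K^{-1}+K|r|$. Hence
\[
f-f^\flat=O(K^{1/2+\nu}\varsigma^{-3/2})=O(K^{-1+\nu}).
\]
Replacing both factors by these truncations costs $O(K^{-3/2+2\nu})$, which sums over $K\gtrsim M$ to $O(M^{-3/2})$.

Finally, the product of the truncated factors avoids $\mathcal F$. If neither or both factors are conjugated, its time frequency is $\gtrsim K^2$. If exactly one is conjugated and $N/4\le|\xi_1-\xi_2|\le2N$, its time frequency is at least
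\[
|\xi_1^2-\xi_2^2|-3\varsigma\ge KN/10>200N^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}
We may assume that $\eps\le\frac12$, and we take $\nu$ small in terms of $\eps$, $\alpha$ and $p$. By time reversal, it suffices to treat $t\in[0,T]$. We work on the event where $u=u_L$ belongs to $\cX_R^\nu$ and Proposition \ref{prop:lin} holds; see \eqref{inX}. In this subsection, $X\lessapprox Y$ means $X\lesssim R^{C\nu}Y$.

Put $w=u-v$ and $\delta=\|w(0)\|_{C^0([-R,R])}$. If $\delta\ge R^{-\eps}$, then \eqref{stab} follows from the definition of $\cX_R^\nu$. We therefore assume $\delta<R^{-\eps}$. Choose a dyadic $M\sim R^{1-\eps}$, and let $\mathsf d=R^{1-\eps/2}$. The tails of all Littlewood--Paley kernels at distance $\mathsf d$ are $O(R^{-100})$, and we omit them below.

\smallskip
\emph{Step 1: Localization.} Let $r\le R$. Suppose that $W$ has spatial frequencies $|\xi|\le2M$, that $|W|\le R+|x|$, and that $|(i\partial_t+\Delta)W|\le V|W|+|f|$ on $[0,t_1]\times[-r,r]$. We claim that
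\begin{equation}\label{loc}
\|W\|_{X(r-\mathsf d)}\lessapprox\|W(0)\|_{L^\infty([-r,r])}+\|f\|_{X(r)}+R^{-10}.
\end{equation}
Indeed, apply Proposition \ref{prop:lin} to $\chi W$, where the cutoff $\chi$ varies on a scale comparable to $\mathsf d$. By Bernstein's inequality, the terms $2\chi'\partial_xW+\chi''W$ contribute $CR^\nu M/\mathsf d\le R^{-\eps/4}$ times the norm of $W$ on a slightly larger interval. Iterating with $\lceil100/\eps\rceil$ nested cutoffs proves \eqref{loc}.

\smallskip
\emph{Step 2: A conditional estimate.} Let $R/2\le r\le R-\mathsf d$, and suppose that $|w|\le1$ on $[0,t_1]\times[-r,r]$. The function $W=P_{\le M}w$ solves
\[
(i\partial_t+\Delta)W=\mathsf QW+\cE(u)-\cE(v),\qquad\mathsf Q=\int_0^1F'(P_{\le M}v+sW)\,ds .
\]
The real-linear map $\mathsf Q$ satisfies $|\mathsf Q|\le V$ on this rectangle. Its $C_x^{1/2-\nu}$ norm is $\lessapprox1$. By \eqref{loc} and Lemma \ref{lem:comm},
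\begin{equation}\label{Wall}
\|W\|_{X(r-\mathsf d)}\lessapprox\delta+M^{-1}.
\end{equation}
For $16\le N\le cM$, let $\zeta$ be the difference of the two correctors from Lemma \ref{lem:comm}. Since $P_NW=P_Nw$,
\[
(i\partial_t+\Delta)(P_Nw-\zeta)=\mathsf Q(P_Nw-\zeta)+\mathsf Q\zeta+[P_N,\mathsf Q]W+O(R^{C\nu}M^{-1}N^{-1/2}).
\]
The H\"older bound on $\mathsf Q$ gives
\[
\|[P_N,\mathsf Q]W\|_{X(r-2\mathsf d)}\lessapprox N^{-1/2}\|W\|_{X(r-\mathsf d)}.
\]
A second application of \eqref{loc} yields
\[
\|P_Nw\|_{X(r-3\mathsf d)}\lessapprox\delta+M^{-1}N^{-1/2}.
\]
For $N<16$, this bound follows directly from \eqref{Wall}. By the equation, $\partial_tP_Nw$ satisfies the same bound in $X(r-4\mathsf d)$ with an additional factor $N^2$. Using $|f(t)|^2\le|f(0)|^2+2\|f\|_{L^2}\|f'\|_{L^2}$, we conclude that
\[
|P_Nw|\lessapprox N\delta+N^{1/2}M^{-1}\qquad\text{on }[0,t_1]\times[-r+4\mathsf d,r-4\mathsf d].
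\]
We use this for $N\le N_0:=\min(\delta^{-2/3},cM)$, where it gives $|P_Nw|\lessapprox N^{1/2}/N_0$. For $N>N_0$, we use $|P_Nw|\lessapprox N^{-1/2+\nu}$. Summing in $N$, we obtain
\begin{equation}\label{cond}
\sup_{0\le t\le t_1}\|w(t)\|_{C^\alpha([-r+5\mathsf d,\,r-5\mathsf d])}\lessapprox N_0^{\alpha-1/2}.
\end{equation}

\emph{Step 3: Removing the condition.} Since $N_0\gtrsim R^{2\eps/3}$, the bound \eqref{cond} implies $|w|\le\frac12$ on the smaller rectangle. By H\"older continuity in time, we have $|w|\le1$ on the same spatial interval up to time $t_1+R^{-6\nu}$.

We start from $t_1=0$ and $r=R-\mathsf d$, and repeat Step 2 at most $TR^{6\nu}+2$ times. Each repetition estimates $w$ from time zero, so the constants do not accumulate. The radius decreases by $O(\mathsf dR^{6\nu})=o(R)$ in total. Hence \eqref{cond} holds on $[0,T]\times[-R/2,R/2]$. Since $N_0^{-1/2}\lesssim\delta^{1/3}+R^{-1/2+\eps/2}$, this proves \eqref{stab}.\qed

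\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\eps>0$ with $\beta\eps<\eta_*-\eta'$. For each dyadic $K\ge L$, apply Theorem \ref{thm:stab} to $u_K$ with $R=K^\beta$ and $v=u_{2K}$. By \eqref{inX} and (ii), outside an event of probability at most $CL^{-D}+\sum_{K\ge L}\pi_K$, we have
\[
\|u_K-u_{2K}\|_{\alpha,T,K^\beta/2}\lesssim K^{\beta\eps-\eta_*}\qquad\text{for all }K\ge L .
\]
Summing over $K$ proves the almost sure convergence and \eqref{rate}. The equation, the initial condition and the law of $u(t)$ pass to the locally uniform limit.

We also prove the uniqueness claimed after Theorem \ref{thm:stab}. Let $\nu$ correspond to $\alpha=0$ and $\eps=\frac1{10}$. By \eqref{inX} and Fatou's lemma, $u$ belongs to $\bigcup_R\cX_R^\nu$ almost surely. Now apply Theorem \ref{thm:stab} with $R=L^{\min(\beta,\eta)}$, together with the Borel--Cantelli lemma. Almost surely, $u_L$ converges locally uniformly to every $v\in\bigcup_R\cX_R^\nu$ with $v(0)=\phi$. Hence $v=u$.
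\end{proof}

For the lower bounds, fix a smooth $\chi\ge0$ that is supported in $[1,\frac54]$ and not identically zero. Let $\mathsf T_N$ be the spatial multiplier with symbol $\chi(\xi/N)$. Its kernel has mean zero, so \eqref{BL} gives
\begin{equation}\label{TN}
\|\mathsf T_N\phi_L(0)\|_{L^4(\bP)}+\|\mathsf T_NF(\phi_L)(0)\|_{L^2(\bP)}\lesssim N^{-1/2}.
\end{equation}
The same bound holds under $\mu$. If $w$ is a difference of two of our solutions and $|t|\le1$, then
\begin{equation}\label{TNh}
|\mathsf T_Nw(t,0)|\lesssim N^{-\alpha}\|w\|_{\alpha,1,1}+O_{L^2(\bP)}(N^{-10}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $a=\min(2\eta/3,\beta)$, so that $\eta_*=a(\frac12-\alpha)$. Choose $\eps>0$ with $(a+2\eps)(\frac12-\alpha)<\eta'$. Put $N=L^{a+2\eps}$ and $t_0=L^{-2\eps}$, and define
\[
\psi(x)=\frac{c_L}{LN^{3/2}}\sum_{\xi\in L^{-1}\Z}\chi(\xi/N)\,e^{i(\xi x+t_0\xi^2)} .
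\]
Here $c_L\sim1$ is chosen so that $\|\psi\|_{H^1(\T_L)}=1$.

By Poisson summation and stationary phase,
\[
\|\psi\|_{L^\infty}\lesssim N^{-3/2}t_0^{-1/2}=L^{-3a/2-2\eps}.
\]
Moreover, $\psi=O(L^{-D})$ for every $D$ outside $[-3L^a,-\frac32L^a]+2\pi L\Z$. The first bound is used if $a=2\eta/3$, and the second if $a=\beta$. In both cases, $|\psi|\lesssim L^{-\eta-2\eps}$ on $[-L^\beta,L^\beta]$. On the other hand, $\psi$ focuses at time $t_0$:
\[
(\mathsf T_Ne^{it_0\Delta}\psi)(0)\sim N^{-1/2}.
\]

Start from the coupling of Lemma \ref{lem:coupling}, and let $\phi_L'=\phi_L+(s'-s)\psi$ as in Lemma \ref{lem:resample}. Since $s$ and $s'$ are sub-Gaussian, both $(\phi_L)$ and $(\phi'_L)$ satisfy (i) and (ii) with $\pi_L=O(L^{-D})$ for every $D$. By uniqueness, the corresponding solutions $u_L$ and $u_L'$ have the same limit $u$.

By stationarity and Plancherel's theorem on $\T_L$, the operator $e^{it\Delta}$ does not change the second moment of $\mathsf T_NF(\phi_L)(0)$. Duhamel's formula and \eqref{TN} therefore give
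\[
\mathsf T_N(u_L'-u_L)(t_0,0)=(s'-s)(\mathsf T_Ne^{it_0\Delta}\psi)(0)+O_{L^2(\bP)}(t_0N^{-1/2}).
\]
By Lemma \ref{lem:resample} and \eqref{TNh}, with probability bounded away from zero,
\[
\|u_L'-u_L\|_{\alpha,1,1}\gtrsim N^{\alpha-1/2}\gg L^{-\eta'}.
\]
By the triangle inequality, one of the two couplings has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
The first claim follows from Lemma \ref{lem:coupling} and Theorem \ref{thm:main} with $\beta=1$ and $\eta=2$.

For the converse, we use that the time spectrum of $u_L$ has gaps. Let $N=C_1L$ with a large constant $C_1$. Let $\tilde\chi$ be smooth, equal to $1$ on $[1,2]$, and supported in $[\frac12,4]$. Let $\mathsf M$ be the multiplier in time with symbol
\[
m(\omega)=\tilde\chi(\omega/N^2)\sin(\pi L\sqrt\omega).
\]
This symbol has Lipschitz constant $O(L/N)$.

For $K\ge L$, let $\mathfrak m_K(d\omega,d\xi)$ be the spectral measure of the stationary field $u_K$. By \eqref{NLS} and \eqref{TN},
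\[
\int\chi(\xi/N)^2(\omega-\xi^2)^2\,d\mathfrak m_K\lesssim N^{-1}.
\]
We may thus replace $m(\omega)$ by $m(\xi^2)$, and obtain
\[
\|\mathsf M\mathsf T_Nu_K(t,0)\|_{L^2(\bP)}=\Big(\int\chi(\xi/N)^2\sin^2(\pi L\xi)\,d\mathfrak m_K\Big)^{1/2}+O(C_1^{-1}N^{-1/2}).
\]
For $K=L$, the integral vanishes. For $K\ge2L$, it is $\gtrsim N^{-1}$. Indeed, by Lemma \ref{lem:resample}, every spatial frequency $\xi\in K^{-1}\Z$ carries mass $\gtrsim K^{-1}(1+\xi^2)^{-1}$.

Let $K\to\infty$, using almost sure convergence and \eqref{BL}. For $C_1$ large, the function $f(t)=\mathsf T_N(u-u_L)(t,0)$ then satisfies
\[
\E|\mathsf Mf(t)|^2\gtrsim N^{-1}\qquad\text{for every }t .
\]
The operator $\mathsf M$ is bounded on $L^2(\R)$. By non-stationary phase, its kernel is $O(N^{-10}|t|^{-2})$ for $|t|\ge\frac12$. Hence $\E\|f\|_{L^2(-1,1)}^2\gtrsim N^{-1}$. By \eqref{TN}, we also have $\E\|f\|^4_{L^2(-1,1)}\lesssim N^{-2}$. The Paley--Zygmund inequality and \eqref{TNh} complete the proof.
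\end{proof}

\end{document}
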